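\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title[The Kaiser--Rabinovich bound is nearly optimal]{The Kaiser--Rabinovich bound for orthogonal star transversals is nearly optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}


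\begin{document}

\begin{abstract}
Kaiser and Rabinovich proved that a finite family of boxes in $\R^d$ can be met by $d$ hyperplanes, one orthogonal to each axis, as soon as any $\lfloor\log_2(d+1)\rfloor+1$ of the boxes can be met by a single axis-parallel hyperplane. The best lower bound in the literature for the corresponding Helly number is $3$. We prove that this number is $\Omega(\log d/(\log\log d)^2)$. Hence their theorem, and its two colorful versions due to Mart\'inez-Sandoval and Olvera-Sampieri, are optimal up to a factor $O((\log\log d)^2)$.

We then allow the $d$ hyperplanes to be distributed freely among the coordinate directions, and show that the Helly number drops to $\Theta(\log\log d)$. More generally, for fixed $k$ and large $d$, the largest transversal number of a $k$-wise intersecting family of separated $d$-intervals is $d^{1+2^{-\Theta(k)}}$. The previous upper bound was $d^{1+1/(k-1)}$. All the lower bounds come from one construction, whose main tool is a recursive coding scheme that excludes short directed cycles.
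\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orthogonal stars, separated intervals and the logarithmic bound}

A Helly-type theorem derives a property of a whole family from tests on its small subfamilies. The basic quantitative question is how large the tested subfamilies have to be. We study this question for a theorem of Kaiser and Rabinovich \cite{KR}, in which the test and the conclusion involve different kinds of transversals. All families in this paper are finite, and $\log$ is the logarithm in base $2$.

By an \emph{axis-parallel hyperplane} in $\R^d$ we mean a level set of one of the coordinates. Following \cite{MO}, a union of $d$ such hyperplanes, one for each coordinate, is an \emph{orthogonal star}.

Only the coordinate projections of a connected set matter for these transversals, so we work mostly in the following equivalent language. Fix $d$ disjoint lines, the \emph{tracks}. A \emph{separated $d$-interval} is a subset of their union that meets each track in a compact interval, possibly empty. It is \emph{full} if it meets every track. A family is \emph{$k$-wise intersecting} if any $k$ or fewer of its members share a point. A \emph{transversal} is a set meeting every member, and a \emph{$t$-transversal} is a transversal with at most $t$ points on each track. Points correspond to axis-parallel hyperplanes, and $1$-transversals to orthogonal star transversals (Proposition~\ref{prop:dictionary}).

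Let $H_d$ be the least $k$ such that every $k$-wise intersecting family of separated $d$-intervals has a $1$-transversal. The Kaiser--Rabinovich theorem states that
\[
 H_d\le\lfloor\log(d+1)\rfloor+1.
\]
It belongs to the topological line of work started by Tardos \cite{Tardos} and Kaiser \cite{Kaiser}. Its extension to convex sets was recently used by Keller \cite{Keller} to find exact Hadwiger--Debrunner numbers.

\begin{problem}\label{prob:growth}
How fast does $H_d$ grow? Is the logarithmic bound close to the truth?
\end{problem}

Bj\"orner, Matou\v{s}ek and Ziegler \cite{BMZ} asked whether the logarithm can even be replaced by a constant. The lower constructions in the literature are only pairwise intersecting. Matou\v{s}ek's families \cite{Matousek}, which build on work of Sgall \cite{Sgall}, give $H_d\ge3$ for large $d$, and small examples give $H_d\ge3$ for every $d\ge3$; see \cite{MO} and the references there.

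\subsection{Three Helly numbers and their growth}

Mart\'inez-Sandoval and Olvera-Sampieri \cite{MO} introduced two colorful counterparts of $H_d$. Say that a pair $(r,k)$ is \emph{valid} in dimension $d$ if the following holds for any $r$ nonempty color classes of compact connected sets in $\R^d$: when any $k$ or fewer sets of distinct colors are met by one axis-parallel hyperplane, some class is met by an orthogonal star. They write $h_d$ for the least $k$ with $(d+1,k)$ valid and $c_d$ for the least $k$ with $(k,k)$ valid, and prove
\[
 h_d\le\lfloor\log(d+1)\rfloor+1,\qquad c_d\le\lfloor\log d\rfloor+2.
\]
They ask whether these numbers tend to infinity and, beyond that, whether they grow logarithmically. Our main result shows that all three parameters are $(\log d)^{1-o(1)}$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all sufficiently large $d$,
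\[
 \min\{h_d,c_d\}\ \ge\ H_d\ \ge\ c\,\frac{\log d}{(\log\log d)^2}.
\]
\end{theorem}

Thus the Kaiser--Rabinovich bound and both colorful bounds are optimal up to a factor $O((\log\log d)^2)$. We do not determine the remaining factor.

Theorem~\ref{thm:main} is the case $t=1$ of a statement with two parameters. Let $d^*(k,t)$ be the least $d$ for which some $k$-wise intersecting family of separated $d$-intervals has no $t$-transversal.

\begin{theorem}\label{thm:two-parameter}
There is an absolute constant $C$ such that, for all $k\ge2$ and $t\ge1$,
\[
 (t+1)^{k-1}\le d^*(k,t)\le(kt)^{Ck\log k}.
\]
\end{theorem}

The first inequality is the known topological bound \cite{KR,BMZ,Zerbib}. The second is our construction.

\subsection{Unrestricted transversals and a second Helly number}

We next drop the requirement that a transversal be spread evenly over the tracks. Let $\tau(\F)$ be the least size of a transversal of $\F$, and let $\tau_k(d)$ be the maximum of $\tau(\F)$ over $k$-wise intersecting families of separated $d$-intervals. For $k=2$, the results of Tardos, Kaiser and Matou\v{s}ek give $\tau_2(d)=d^{2-o(1)}$. For general $k$, Zerbib \cite{Zerbib} proved
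\[
 \tau_k(d)\le d^{1+1/(k-1)},
\]
and Keller and Smorodinsky \cite{KS} note that no matching lower bound was known. It turns out that the correct exponent approaches $1$ exponentially fast.

\begin{theorem}\label{thm:exponent}
There is an absolute constant $C$ such that, for every $k\ge3$ and all $d$ sufficiently large in terms of $k$,
\[
 \frac1{2k}\,d^{\,1+1/(C2^kk\log k)}\ \le\ \tau_k(d)\ \le\ d^{\,1+1/(3^{\lfloor k/3\rfloor}-1)}.
\]
The upper bound holds for all $d$.
\end{theorem}

The upper bound improves Zerbib's for every $k\ge6$. Zerbib states the question of Bj\"orner, Matou\v{s}ek and Ziegler with the conclusion $\tau(\F)\le d$. Accordingly, let $g_d$ be the least $k$ with $\tau_k(d)\le d$. This is the Helly number for meeting a family of boxes with \emph{any} $d$ axis-parallel hyperplanes. The previous upper bound on it was logarithmic. We determine it within a factor smaller than $2$.

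\begin{theorem}\label{thm:loglog}
For all sufficiently large $d$,
\[
 \log\log d-2\log\log\log d\ \le\ g_d\ \le\ \frac{3}{\log3}\,\log\log d+6.
\]
In particular, $g_d=\Theta(\log\log d)$.
\end{theorem}

So prescribing one hyperplane in each direction makes the Helly number exponentially larger.

\subsection{Lower-bound methods and the naming theorem}

For every candidate transversal $X$ we define a separated $d$-interval $I(X)$ that avoids it. The tracks are the leaves of a tree. Given $k$ candidates, which we call \emph{players}, we look for a common point of their $d$-intervals by walking down the tree at random. At each of the last $k$ levels one player \emph{moves}. It selects an interval that its candidate rarely meets below the current node, and the walk is restricted to the children on which the player claims this interval.

A later move may spoil an earlier one by steering the walk toward the rare bad tracks. The players must therefore move in a suitable order, although each $I(X)$ is defined from $X$ alone. We give each player a \emph{name} at each node, and let the names determine where it makes its claims. A player can then list the names that endanger it, and a safe move exists unless these lists create a short directed cycle among the players.

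Our \emph{naming theorem}, Theorem~\ref{thm:naming}, chooses the names so that short cycles are unlikely. It is related to the existence of digraphs of large girth in which every small set is dominated, which Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHLNVW} derived from a theorem of Haight \cite{Haight}. The additional difficulty here is that the names must be short, the lists vary arbitrarily from node to node, and the walk is biased. We handle this by doubling the length of the walks under control, as in Savitch's reachability algorithm \cite{Savitch}, and passing information between nodes with Reed--Solomon codes.

\subsection{Organization of the paper}

Section~\ref{sec:benchmark} contains the topological upper bounds. Section~\ref{sec:naming} proves the naming theorem, and Section~\ref{sec:construction} uses it to construct the families. The theorems above are deduced in Section~\ref{sec:lower}, and Section~\ref{sec:open} lists open problems. Two standard estimates are proved in the appendix.

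\section{The KKM benchmark: counting occupied tracks}\label{sec:benchmark}

We begin with the translation between the two languages. Its first part is also recorded in \cite{MO}.

\begin{proposition}\label{prop:dictionary}
Identify the point $z$ of track $i$ with the hyperplane $\{x\in\R^d:x_i=z\}$.
\begin{enumerate}[label=(\roman*)]
\item The axis-parallel hyperplanes meeting a nonempty compact connected set form a full separated $d$-interval. Every full separated $d$-interval arises in this way from a box.
\item Let $\F$ be a $k$-wise intersecting family of separated $d$-intervals, let $d'\ge d$, and let $M\ge1$. There is a $k$-wise intersecting family $\F'$ of full separated $d'$-intervals such that every transversal of $\F'$ with at most $M$ points contains a transversal of $\F$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), the components are the coordinate projections of the set. For (ii), add $d'-d$ tracks and take $M+1$ copies of each member. Replace every empty component of every copy by a point that belongs to no other set. Given at most $M$ points, each member of $\F$ has a copy none of whose new points is among them.
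\end{proof}

We use Komiya's polytopal KKMS theorem \cite{Komiya} for open sets, in the form given in \cite{Zerbib}.

\begin{theorem}[Komiya]\label{thm:komiya}
For each nonempty face $G$ of a polytope $P$, let $y_G\in G$ and let $A_G$ be an open subset of $P$. Suppose that $G\subseteq\bigcup_{G'\subseteq G}A_{G'}$ for every $G$. Then there is a collection $\mathcal G$ of faces with $y_P\in\conv\{y_G:G\in\mathcal G\}$ and $\bigcap_{G\in\mathcal G}A_G\ne\varnothing$.
\end{theorem}

A set \emph{occupies} the tracks that it meets. The next lemma isolates the argument of \cite{KR,Zerbib}.

\begin{lemma}\label{lem:occupied}
Let $t\ge0$ and $r\ge1$. If a family of separated $d$-intervals has no $t$-transversal, then it has at most $r$ members whose intersection occupies at most $d/(t+1)^{r-1}$ tracks.
\end{lemma}

\begin{proof}
We may assume that $t\ge1$ and that all components lie in $(0,1)$. Let $P$ be the product of $d$ simplices of dimension $t$. A point $x\in P$ cuts each copy of $(0,1)$ into $t+1$ consecutive open pieces, possibly empty, whose lengths are its barycentric coordinates. The vertices of $P$ are indexed by $v\in[t+1]^d$. Let $A_v$ be the open set of those $x$ for which some member has its $i$th component inside the $v_i$th piece, for every $i$. Assign the empty set to the other faces.

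For every $x$, some member avoids the cut points. Choose on each track a piece of positive length containing the component of this member. The resulting $v$ is a vertex of the smallest face containing $x$, and $x\in A_v$. Hence Theorem~\ref{thm:komiya} applies, with $y_G$ the barycenter of $G$.

We obtain a point $x$ and a random vertex $v$ such that always $x\in A_v$, and each $v_i$ is uniform on $[t+1]$. Take $r$ independent copies of $v$, and members witnessing $x\in A_v$ for them. These members can share a point on track $i$ only if the $r$ values of $v_i$ agree, which has probability $(t+1)^{1-r}$.
\end{proof}

The intersection of separated $d$-intervals is again one. After applying the lemma we can therefore spend all our points on the surviving tracks and apply it again.

\begin{proposition}\label{prop:upper}
Let $j\ge1$, and let $\F$ be a $3j$-wise intersecting family of separated $d$-intervals. Then $\tau(\F)\le d^{1+1/(3^j-1)}$. Moreover, if $\tau(\F)>d$, then $d\ge4^{3^{j-1}}$.
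\end{proposition}

\begin{proof}
We may assume that $\tau=\tau(\F)\ge1$. We construct sets $J_0,\ldots,J_j$, where $J_i$ is an intersection of at most $3i$ members and hence occupies $d_i\ge1$ tracks. Let $J_0$ be the union of all tracks.

Given $J_i$ with $i<j$, the traces $I\cap J_i$, for $I\in\F$, are separated $d_i$-intervals. Each of their transversals is a transversal of $\F$. So they have no $t$-transversal for $t=\lceil\tau/d_i\rceil-1$. Lemma~\ref{lem:occupied} with $r=3$ gives $J_{i+1}$ with
\[
 d_{i+1}\le d_i/\lceil\tau/d_i\rceil^2.
\]
Thus $\tau/d_{i+1}\ge(\tau/d_i)^3$, and $\tau\ge\tau/d_j\ge(\tau/d)^{3^j}$. This is the first claim. If $\tau>d$, then $d/d_1\ge4$ and $d/d_{i+1}\ge(d/d_i)^3$, which gives the second.
\end{proof}

\section{Relays and the naming theorem}\label{sec:naming}

\subsection{Requests and names}

Fix $k\ge2$, and let $L$ be the power of two with $4k\le L<8k$. Throughout this section, $K$ and $m$ are integers with
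\begin{equation}\label{eq:Km}
 K\ge192k^4,\qquad m\ge K^{11\log L}.
\end{equation}
We regard the elements of $[m]^h$ as words of length $h$. A random word is \emph{$K$-bounded} if each of its letters, conditionally on the preceding ones, takes each value with probability at most $K/m$. Prefixes of a $K$-bounded word are $K$-bounded, and so is the rest of the word conditionally on a prefix. A $K$-bounded word of length $h$ lies in a given set of density $\rho$ with probability at most $K^h\rho$.

\begin{definition}
Let $\Sigma$ be a finite set of \emph{names}. A \emph{naming} of height $h$ is a map $\sigma\colon[m]^h\to\Sigma$. A \emph{request} $B$ of height $h$ consists of sets
\[
 B_\ell(u)\subseteq\Sigma\quad\text{with}\quad|B_\ell(u)|\le K^\ell\qquad(u\in[m]^h,\ \ell=1,2,\ldots).
\]
Suppose that each $a\in[k]$ has a request $B^a$ and a naming $\sigma^a$. The \emph{conflict digraph} $G_u$ at a word $u$ has vertex set $[k]$. It has an arc of length $\ell$ from $a$ to $b$ whenever $\sigma^b(u)\in B^a_\ell(u)$.
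\end{definition}

Loops and parallel arcs of different lengths are allowed. A \emph{walk} has at least one arc, and its length is the sum of the lengths of its arcs.

\begin{theorem}[Naming theorem]\label{thm:naming}
There are a set $\Sigma$ with $|\Sigma|\le m^{4L^2}$ and a rule assigning a naming to each request of height $L-1$ over $\Sigma$, with the following property. For any $k$ requests, equipped with their assigned namings, and any $K$-bounded random word $u\in[m]^{L-1}$,
\[
 \Pr\bigl(G_u\text{ has a closed walk of length at most }L\bigr)\le\frac1{8k}.
\]
\end{theorem}

The point is that each naming depends on one request only.

\subsection{Relays}

Fix a prime $p$ with $m^L\le p\le2m^L$. For each $h<L$, identify the words of length $h$ with distinct elements of $\Fp$. We encode a set $S\subseteq\Fp$ by the values of the polynomial
\[
 f_S(y)=\prod_{e\in S}(y-e).
\]
The following is a Johnson-type bound for list recovery of Reed--Solomon codes; compare \cite{GS}. A proof is in Appendix~\ref{app:recovery}.

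\begin{lemma}\label{lem:recovery}
Let $D,N\ge1$ and $\rho>0$, and let $Y\subseteq\Fp$ satisfy $|Y|\ge2DN/\rho^2$. For each $y\in Y$ let $A_y\subseteq\Fp$ have at most $N$ elements. Then at most $2N/\rho$ sets $S$ with $|S|\le D$ satisfy $f_S(y)\in A_y$ for at least $\rho|Y|$ values $y\in Y$.
\end{lemma}

For a power of two $\Delta\le L$, put
\[
 \Sigma_\Delta=\Fp^{2\Delta-1},\qquad
 N_\Delta=K^{\Delta(1+5\log\Delta)},\qquad
 \eta_\Delta=\frac{3(\Delta-1)k^2}{K}.
\]

\begin{definition}
A \emph{relay of range $\Delta$} assigns to each request $B$ of height $\Delta-1$ over $\Sigma_\Delta$
\begin{itemize}
\item a list $\Lambda(B)\subseteq\Fp$ with $|\Lambda(B)|\le N_\Delta$, and
\item for every \emph{message} $e\in\Fp$, a naming $\sigma[B,e]\colon[m]^{\Delta-1}\to\Sigma_\Delta$.
\end{itemize}
It must have the following property. Take any requests $B^a$ and messages $e^a$, for $a\in[k]$, and form the conflict digraphs with the namings $\sigma[B^a,e^a]$. For every $K$-bounded random word $u$, with probability at least $1-\eta_\Delta$ we have
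\[
 e^b\in\Lambda(B^a)\quad\text{for all $a,b$ such that $G_u$ has a walk of length at most $\Delta$ from $a$ to $b$.}
\]
In that event we say that the relay \emph{succeeds}.
\end{definition}

\begin{proposition}\label{prop:relay}
There is a relay of range $\Delta$ for every power of two $\Delta\le L$.
\end{proposition}

\begin{proof}
For $\Delta=1$ the only word is the empty one. Let $\sigma[B,e]=e$ and $\Lambda(B)=B_1$. A walk of length at most $1$ is an arc of length $1$, so this relay always succeeds.

Suppose that $(\Lambda,\sigma)$ is a relay of range $\Delta\le L/2$. We build a relay $(\Lambda',\sigma')$ of range $2\Delta$ from three channels. The first and third use the given relay, and the second crosses a single arc. Put $N=N_\Delta$ and $\rho=K^{-2\Delta}$, so that $N_{2\Delta}=N^2/\rho^5$. Write
\[
 \Sigma_{2\Delta}=\Sigma_\Delta\times\Fp\times\Sigma_\Delta,
\]
and split each word of length $2\Delta-1$ as $u=vw$, with $v\in[m]^\Delta$ and $w\in[m]^{\Delta-1}$.

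\smallskip\noindent\emph{The list.}
Let $B$ be a request of height $2\Delta-1$ over $\Sigma_{2\Delta}$. For $i\in\{1,3\}$ and $v\in[m]^\Delta$, let $B^{i,v}_\ell(w)$ be the projection of $B_\ell(vw)$ to the $i$th factor. This defines a request $B^{i,v}$ of height $\Delta-1$ over $\Sigma_\Delta$. Put
\[
 Y_1=Y_3=[m]^\Delta,\qquad A^i_v(B)=\Lambda(B^{i,v})\quad(i\in\{1,3\}).
\]
Put $Y_2=[m]^{2\Delta-1}$, and for $u\in Y_2$ let $A^2_u(B)$ be the projection of $\bigcup_{\ell\le2\Delta}B_\ell(u)$ to the middle factor. Then $|A^1_v(B)|,|A^3_v(B)|\le N$ and $|A^2_u(B)|\le2/\rho$. Set
\[
 D_1=1,\qquad D_2=3N/\rho,\qquad D_3=12N/\rho^3.
\]
For $i\in\{1,2,3\}$, let $R_i(B)$ be the union of all $S\subseteq\Fp$ with $|S|\le D_i$ such that $f_S(y)\in A^i_y(B)$ for at least $\rho|Y_i|$ values $y\in Y_i$.

Lemma~\ref{lem:recovery} applies in all three cases. Indeed, since $\log L\ge3$,
\[
 |Y_i|\ge m^\Delta\ge K^{\Delta(3+10\log L)}\ge24N_{2\Delta}=24N^2/\rho^5.
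\]
It gives
\[
 |R_1(B)|\le\frac{2N}\rho,\qquad
 |R_2(B)|\le D_2\cdot\frac4{\rho^2}=D_3,\qquad
 |R_3(B)|\le D_3\cdot\frac{2N}\rho.
\]
We define $\Lambda'(B)=R_2(B)\cup R_3(B)$. Its size is at most $36N^2/\rho^4\le N_{2\Delta}$.

\smallskip\noindent\emph{The naming.}
Given also a message $e$, put
\[
 S_1=\{e\},\qquad S_2=\{e\}\cup R_1(B),\qquad S_3=R_2(B).
\]
Then $|S_i|\le D_i$. We define
\[
 \sigma'[B,e](vw)=\Bigl(\sigma[B^{1,v},f_{S_1}(v)](w),\ \ f_{S_2}(vw),\ \ \sigma[B^{3,v},f_{S_3}(v)](w)\Bigr).
\]

\smallskip\noindent\emph{Verification.}
Fix requests $B^a$ and messages $e^a$, and write $S_i^a$ and $R_i^a$ for the associated sets. Let $u=vw$ be $K$-bounded, and put $y_1=y_3=v$ and $y_2=u$. We discard two kinds of events.

First, condition on $v$. In each of the channels $1$ and $3$, the requests and messages supplied to the given relay are now fixed, and $w$ is $K$-bounded. So both uses of that relay succeed, except with probability at most $2\eta_\Delta$.

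Second, consider $a,b\in[k]$ and $i\in\{1,2,3\}$ with $S_i^b\not\subseteq R_i^a$. The set of $y\in Y_i$ with $f_{S_i^b}(y)\in A^i_y(B^a)$ has density less than $\rho$. It therefore contains $y_i$ with probability at most $K^{2\Delta-1}\rho=1/K$. Hence, except with probability at most $3k^2/K$,
\begin{equation}\label{eq:decode}
 f_{S_i^b}(y_i)\in A^i_{y_i}(B^a)\quad\Longrightarrow\quad S_i^b\subseteq R_i^a\qquad\text{for all }a,b,i.
\end{equation}

The discarded probability is at most $2\eta_\Delta+3k^2/K=\eta_{2\Delta}$. Fix any remaining outcome $u$. An arc of $G_u$ is also an arc, of the same length, in the conflict digraphs at $w$ of channels $1$ and $3$. Together with \eqref{eq:decode}, this shows:
\begin{enumerate}[label=(\alph*)]
\item if $G_u$ has a walk of length at most $\Delta$ from $a$ to $b$, then $S_1^b\subseteq R_1^a$ and $S_3^b\subseteq R_3^a$;
\item if $G_u$ has an arc of length at most $2\Delta$ from $a$ to $b$, then $S_2^b\subseteq R_2^a$.
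\end{enumerate}
Now take a walk of length at most $2\Delta$ from $a$ to $b$. Choose an arc containing its midpoint, say from $a'$ to $b'$. The parts from $a$ to $a'$ and from $b'$ to $b$ are each empty or of length at most $\Delta$. Applying (a) to the last part, (b) to the arc, and (a) to the first part, we get
\[
 e^b\in S_2^{b'}\subseteq R_2^{a'}=S_3^{a'}\subseteq R_2^a\cup R_3^a=\Lambda'(B^a).
\]
When a part is empty, the corresponding step holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:naming}]
Take a relay of range $L$ and let $\Sigma=\Sigma_L$. Then $|\Sigma|\le(2m^L)^{2L}\le m^{4L^2}$. Since $N_L<m^L\le p$, we can choose for every request $B$ a message $e(B)\notin\Lambda(B)$. Assign to $B$ the naming $\sigma[B,e(B)]$. When the relay succeeds, a closed walk of length at most $L$ through $a$ would give $e(B^a)\in\Lambda(B^a)$, so there is none. Finally, $\eta_L\le24k^3/K\le1/(8k)$.
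\end{proof}

\section{Safe moves and the main construction}\label{sec:construction}

\subsection{The tree and its test sets}

Keep $k$ and $L$ as above, and fix integers $1\le t_0\le\cdots\le t_{k-1}$. For Theorem~\ref{thm:main} they will all equal $1$. Put
\begin{equation}\label{eq:parameters}
\begin{gathered}
 Q_j=10^4k^4t_j,\qquad Q=Q_{k-1},\qquad K=Q^5,\\
 W=Q^k,\qquad \eps=\frac1{24k},\qquad n=L-1+k.
\end{gathered}
\end{equation}
Let $m$ be any integer with $m\ge K^{11\log L}$. Then \eqref{eq:Km} holds, and we fix $\Sigma$ and a rule as in Theorem~\ref{thm:naming}.

For $0\le j\le k$, a \emph{node of level $j$} is a word in $[m]^{L-1+j}$. A node is \emph{below} each of its prefixes. The $m^n$ nodes of level $k$ index the tracks.

For $0\le j<k$, a \emph{label of level $j$} is a tuple $\iota=(s_0,\ldots,s_j,C)$, where $s_0,\ldots,s_j\in\Sigma$ and $C$ is a nonempty interval of integers in $[W]$. For $g\colon[m]\to\R$ write $\|g\|=\bigl(\frac1m\sum_yg(y)^2\bigr)^{1/2}$. Random sets give the next lemma; see Appendix~\ref{app:tests}.

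\begin{lemma}\label{lem:tests}
One can assign a \emph{test set} $E_\iota\subseteq[m]$ to every label so that the following hold among the labels of each level $j$.
\begin{enumerate}[label=(\roman*)]
\item $|E_\iota|\ge m/(2Q_j)$.
\item $|E_\iota\cap E_{\iota'}|\le2|E_\iota|/Q_j$ whenever $\iota\ne\iota'$.
\item Let $g\colon[m]\to[0,\infty)$. The average of $g$ on $E_\iota$ is always at most $\sqrt{2Q}\,\|g\|$. It is at most $(1+1/k)\|g\|$ for all but at most $4k^2Q$ labels, which we call \emph{exceptional} for $g$.
\end{enumerate}
\end{lemma}

\subsection{The safety lemma}

Let $u$ be a node of level $j<k$. Let $U\subseteq[k]$ be a set of players, with a name $\sigma_b\in\Sigma$ for each $b\in U$. The names need not be distinct.

A \emph{descent} from $u$ is a random path of the following kind. At a node $v$ of level $i<k$, it either stops or makes a \emph{move}. To move, it selects a player $b\in U$ not selected before, and a label $\iota=(s_0,\ldots,s_i,C)$ with $s_j=\sigma_b$. It then goes to $vy$, with $y$ uniform in $E_\iota$. The decision and the selections may be arbitrary functions of $v$.

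Each move can multiply the probability of a set of tracks by about $Q$. The next lemma shows that a small set stays unlikely unless, for some $\ell$, at least $\ell$ players have names in a list of size $Q^{4\ell}$.

\begin{lemma}[Safety lemma]\label{lem:safety}
Let $T$ be a set containing at most an $\eps^2$ fraction of the tracks below $u$. There are sets $B_\ell(u,T)\subseteq\Sigma$ with $|B_\ell(u,T)|\le Q^{4\ell}$, for $\ell\in[k]$, with the following property. If $U$ and the names satisfy
\begin{equation}\label{eq:safe}
 |\{b\in U:\sigma_b\in B_\ell(u,T)\}|<\ell\qquad\text{for every }\ell\in[k],
\end{equation}
then every descent from $u$ reaches $T$ with probability at most $6\eps$.
\end{lemma}

\begin{proof}
We define numbers $V(v,\pi)\ge0$, for nodes $v$ below $u$ (including $u$) and finite sequences $\pi$ of names, working upward from level $k$. For a track $v$, let $V(v,\varnothing)=\mathbf 1[v\in T]$, and let $V(v,\pi)=0$ for $\pi\ne\varnothing$.

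For $v$ of level $i<k$, put $g_\pi(y)=V(vy,\pi)$. Let $Z(v,\pi)$ be the set of entries $s_j$ of the labels of level $i$ that are exceptional for $g_\pi$. Thus $|Z(v,\pi)|\le4k^2Q$. Writing $s\pi$ for the name $s$ followed by $\pi$, set
\begin{align*}
 V(v,\varnothing)&=(1+1/k)\|g_\varnothing\|,\\
 V(v,s\pi)&=(1+1/k)\|g_{s\pi}\|+\sqrt{2Q}\,\|g_\pi\|\,\mathbf 1[s\in Z(v,\pi)].
\end{align*}
These numbers depend only on $u$ and $T$.

\smallskip\noindent\emph{Step 1: bounding a descent.}
For a sequence $\mathbf b$ of players, let $\sigma_{\mathbf b}$ be its sequence of names. Suppose that a descent is at $v$, and that $U'$ is the set of players not yet selected. We claim that its conditional probability of reaching $T$ is at most
\begin{equation}\label{eq:expansion}
 \sum_{\mathbf b}V(v,\sigma_{\mathbf b}),
\end{equation}
where $\mathbf b$ runs over all sequences of distinct elements of $U'$, including the empty one.

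This is clear if $v$ is a track or the descent stops. Otherwise, suppose that it selects $b$ and $\iota$. By induction and Lemma~\ref{lem:tests}(iii), the probability is at most
\[
 \sum_{\mathbf b}\Bigl((1+1/k)\|g_{\sigma_{\mathbf b}}\|+\sqrt{2Q}\,\|g_{\sigma_{\mathbf b}}\|\,\mathbf 1[\sigma_b\in Z(v,\sigma_{\mathbf b})]\Bigr),
\]
where $\mathbf b$ now runs over the sequences of distinct elements of $U'\setminus\{b\}$. The first term is the first summand of $V(v,\sigma_{\mathbf b})$, and the second term is the second summand of $V(v,\sigma_{b\mathbf b})$. This proves the claim.

\smallskip\noindent\emph{Step 2: few sequences have large value.}
Put
\[
 M_{i,\ell}=\Bigl(\E_v\sum_{\pi\in\Sigma^\ell}V(v,\pi)^2\Bigr)^{1/2},
\]
where $v$ is a uniform node of level $i$ below $u$, and put $M_{i,-1}=0$. Then $M_{k,0}\le\eps$, and $M_{k,\ell}=0$ for $\ell\ge1$. Since $\sqrt{2Q\cdot4k^2Q}\le3kQ$, the triangle inequality gives
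\[
 M_{i,\ell}\le(1+1/k)M_{i+1,\ell}+3kQ\,M_{i+1,\ell-1}.
\]
Therefore
\[
 M_{j,\ell}\le\binom{k-j}{\ell}(1+1/k)^k(3kQ)^\ell\eps\le3\eps(3k^2Q)^\ell.
\]
In particular, $V(u,\varnothing)\le3\eps$. For $\ell\in[k]$, call $\pi\in\Sigma^\ell$ \emph{heavy} if $V(u,\pi)>3\eps(2k)^{-\ell}$. There are at most $(6k^3Q)^{2\ell}$ heavy sequences of length $\ell$. Let $B_\ell(u,T)$ be the set of names occurring in them. Its size is at most $\ell(6k^3Q)^{2\ell}\le Q^{4\ell}$.

Under \eqref{eq:safe}, no sequence of distinct players has a heavy sequence of names. So the sum \eqref{eq:expansion} at $u$ is at most $\sum_{\ell\ge0}k^\ell\cdot3\eps(2k)^{-\ell}=6\eps$.
\end{proof}

\subsection{Finding a safe player}

Condition \eqref{eq:safe} will come from the absence of short cycles. The following is a weighted bound of Caccetta--H\"aggkvist type. For equal lengths, it follows from the theorem of Chv\'atal and Szemer\'edi \cite{CS}. The proof uses the familiar method of growing a ball until its boundary is small; compare \cite{Seymour}.

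\begin{lemma}\label{lem:cycle}
Suppose that a conflict digraph has no closed walk of length at most $L$. Then every nonempty $U\subseteq[k]$ contains a vertex $a$ such that, for every $\ell\in[k]$, fewer than $\ell$ vertices of $U$ receive an arc of length $\ell$ from $a$.
\end{lemma}

\begin{proof}
We first prove a claim. Consider a digraph on $\nu\ge1$ vertices in which each vertex $x$ has a number $\ell(x)\in[L]$, and all arcs leaving $x$ have length $\ell(x)$. Suppose that it has no closed walk of length at most $L$. Then some vertex $y$ has at most $4(\nu-1)\ell(y)/L$ out-neighbors.

We use induction on $\nu$. There are no loops, which settles $\nu=1$. Let $\nu\ge2$. For two distinct vertices, at most one of the two directed distances between them is at most $L/2$. So some vertex $x$ reaches at most $(\nu-1)/2$ other vertices within distance $L/2$. Let $\beta(r)$ count the vertices at distance at most $r$ from $x$, including $x$. Put $\gamma=2(\nu-1)/L$, and choose an integer $r\ge0$ maximizing $\beta(r)-\gamma r$.

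Comparison with $r=0$ gives $\gamma r\le\nu-1$, so $r\le L/2$. The ball of radius $r$ around $x$ therefore has at most $1+(\nu-1)/2<\nu$ vertices. By induction, it contains a vertex $y$ with at most $\gamma\ell(y)$ out-neighbors in the ball. By the choice of $r$, the number of its other out-neighbors is at most
\[
 \beta(r+\ell(y))-\beta(r)\le\gamma\ell(y).
\]
The total is at most $2\gamma\ell(y)$, as claimed.

If the lemma fails, each $a\in U$ has some $\ell(a)\in[k]$ such that it sends arcs of length $\ell(a)$ to at least $\ell(a)$ vertices of $U$. Keep only these arcs. Since $4(|U|-1)<L$, this contradicts the claim.
\end{proof}

\subsection{The family and its intersections}

A \emph{configuration} is a set $X\subseteq[m]^n\times[W]$, viewed as a set of integer points on the tracks. Its \emph{load} at a node $u$ is its average number of points on a track below $u$. We associate to $X$ a separated $m^n$-interval $I(X)$ in three steps.

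\smallskip\noindent\emph{Cells.}
Let $u$ be a node of level $j<k$, and put $q_j=t_j/\eps^2=576k^2t_j$. If the load at $u$ exceeds $t_j$, then $X$ has no cells at $u$. Otherwise, let the weight of $z\in[W]$ be the fraction of tracks $\omega$ below $u$ with $(\omega,z)\in X$. The total weight is at most $t_j$.

Scan $[W]$ from left to right. Delete $z$ if the weight accumulated since the last deletion, including that of $z$, exceeds $\eps^2$. Fewer than $q_j$ points are deleted. The maximal remaining intervals of integers are the \emph{cells} of $X$ at $u$. There are at most $q_j$ of them. For each cell $C$, let $T_C$ be the set of tracks below $u$ on which $X$ meets $C$. It contains at most an $\eps^2$ fraction of the tracks below $u$.

\smallskip\noindent\emph{Names.}
For $\ell\in[k]$, let
\[
 B^X_\ell(u)=\bigcup_{C\text{ a cell of $X$ at }u}B_\ell(u,T_C),
\]
and let $B^X_\ell(u)=\varnothing$ for $\ell>k$. Then $|B^X_\ell(u)|\le q_jQ^{4\ell}\le K^\ell$. Write the nodes of level $j$ as $u=vw$, with $v\in[m]^j$ and $w\in[m]^{L-1}$. For fixed $v$, the sets $B^X_\ell(vw)$ form a request of height $L-1$. Let $\sigma^X(u)$ be the value at $w$ of the naming assigned to this request.

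\smallskip\noindent\emph{Intervals.}
Let $\omega$ be a track. Write $u_j$ for its prefix of level $j$, and $u_{j+1}=u_jy_j$. If $C$ is a cell of $X$ at $u_j$, its label is
\[
 \iota^X(u_j,C)=\bigl(\sigma^X(u_0),\ldots,\sigma^X(u_j),C\bigr).
\]
We say that $X$ \emph{claims} this cell on $\omega$ if $y_j$ lies in the test set of its label. Among all cells that $X$ claims on $\omega$, at any level, choose one that contains no point of $X$ on $\omega$. Its convex hull is the component of $I(X)$ on $\omega$. If there is no such cell, the component is empty.

\smallskip
By construction, $I(X)$ is disjoint from $X$.

\begin{proposition}\label{prop:intersect}
Let $t\ge1$ be an integer, and let $X^1,\ldots,X^k$ be configurations, not necessarily distinct. Suppose that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $t_j=t$ for all $j$, and each $X^a$ has at most $t$ points on every track;
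\item $t_j=8k^2t\prod_{i<j}(2Q_i)$ for all $j$, and each $X^a$ has at most $tm^n$ points.
\end{enumerate}
Then $I(X^1),\ldots,I(X^k)$ have a common point.
\end{proposition}

\begin{proof}
For a node $u$ of level less than $k$, let $G_u$ be the conflict digraph given by the sets $B^{X^a}_\ell(u)$ and the names $\sigma^{X^a}(u)$. We choose a random track $\omega$ through its prefixes $u_0,\ldots,u_k$. Along the way we maintain a set $U_j$ of $k-j$ players who have not yet moved, and an interval $J_j\subseteq[W]$ with $|J_j|\ge Q^{k-j}$. Start with $u_0$ uniform, $U_0=[k]$ and $J_0=[W]$.

At level $j<k$, we \emph{halt} if some $X^a$ has load greater than $t_j$ at $u_j$, or if $G_{u_j}$ has a closed walk of length at most $L$. After halting, all remaining letters are chosen uniformly and independently.

If we do not halt, Lemma~\ref{lem:cycle} gives a player $a=a_j\in U_j$ with
\begin{equation}\label{eq:mover}
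 |\{b\in U_j:\sigma^{X^b}(u_j)\in B^{X^a}_\ell(u_j)\}|<\ell\qquad\text{for every }\ell\in[k].
\end{equation}
Since $|J_j|\ge Q\ge2q_j$, some cell $C_j$ of $X^a$ at $u_j$ satisfies
\[
 |C_j\cap J_j|\ge(|J_j|-q_j)/q_j\ge|J_j|/Q.
\]
We break ties by a fixed rule. Put $J_{j+1}=J_j\cap C_j$ and $U_{j+1}=U_j\setminus\{a\}$. Choose $y_j$ uniformly in $E_{\iota_j}$, where $\iota_j=\iota^{X^a}(u_j,C_j)$, and put $u_{j+1}=u_jy_j$.

By Lemma~\ref{lem:tests}(i), the letter $y_j$ takes each value with conditional probability at most $2Q_j/m$. In particular, $\omega$ is $K$-bounded. We now bound four bad events for each $j$.

\smallskip\noindent\emph{Some load at $u_j$ exceeds $t_j$.}
This is impossible in case (i). In case (ii), the expected load of each $X^a$ at $u_j$ is at most $t\prod_{i<j}(2Q_i)$. By Markov's inequality and a union bound over the players, the probability is at most $1/(8k)$.

\smallskip\noindent\emph{$G_{u_j}$ has a closed walk of length at most $L$.}
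Condition on the first $j$ letters of $\omega$. This fixes the $k$ requests used to name $u_j$, and the next $L-1$ letters form a $K$-bounded word. By Theorem~\ref{thm:naming}, the probability is at most $1/(8k)$.

\smallskip\noindent\emph{We move at level $j$, and some player claims a cell other than $C_j$ at this level.}
The players have at most $kq_j$ cells at $u_j$. A cell other than $C_j$ has a label other than $\iota_j$. By Lemma~\ref{lem:tests}(ii), the probability is at most $2kq_j/Q_j<1/(8k)$.

\smallskip\noindent\emph{We never halt, and $X^{a_j}$ meets $C_j$ on $\omega$.}
Condition on $u_j$, and assume that we move there. The rest of the process, stopped if it halts, is a descent from $u_j$ for the players $b\in U_j$ with the names $\sigma^{X^b}(u_j)$. Indeed, each of them moves at most once, and the label used by $b$ has entry $s_j=\sigma^{X^b}(u_j)$. By \eqref{eq:mover}, condition \eqref{eq:safe} holds for the set $T_{C_j}$ of $X^{a_j}$. By Lemma~\ref{lem:safety}, the probability is at most $6\eps=1/(4k)$.

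\smallskip
Summing over $j$, some bad event occurs with probability at most $5/8$. Fix a track $\omega$ for which none occurs. We never halted, so every player is $a_j$ for some $j$. That player claims $C_j$ on $\omega$, and its configuration misses $C_j$ there. Its component on $\omega$ is therefore the convex hull of some claimed cell. Every claimed cell is one of $C_0,\ldots,C_{k-1}$, and all of these contain the nonempty set $J_k$.
\end{proof}

\section{Separated $d$-intervals and the four Helly numbers}\label{sec:lower}

Any finite set $X'$ of points on the tracks gives a configuration $X$: discard the points outside $[1,W]$ and round the others down. This does not increase the number of points on any track. The components of $I(X)$ have integer endpoints in $[1,W]$ and avoid $X$, so
\begin{equation}\label{eq:avoid}
 I(X)\cap X'=\varnothing.
\end{equation}
Also $n\le9k$ and $\log L\le4\log k$. Hence the least admissible value $m_0=K^{11\log L}$ of $m$ satisfies
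\begin{equation}\label{eq:size}
 m_0^n\le Q^{2000k\log k}.
\end{equation}

\subsection{A bounded number of points on each track}

\begin{proof}[Proof of Theorem~\ref{thm:two-parameter}]
The first inequality is Lemma~\ref{lem:occupied} with $r=k$. For the second, take $t_j=t$ for all $j$, and $m=m_0$. Let $\F$ consist of the sets $I(X)$, where $X$ runs over the configurations with at most $t$ points on each track. This finite family is $k$-wise intersecting by Proposition~\ref{prop:intersect}(i), and it has no $t$-transversal by \eqref{eq:avoid}. Since $Q=10^4k^4t\le(kt)^{18}$, the bound follows from \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C\ge1$ be the constant in Theorem~\ref{thm:two-parameter}, and put
\[
 k=\left\lfloor\frac{\log d}{C(\log\log d)^2}\right\rfloor.
\]
For large $d$ we have $k\ge2$ and $Ck\log^2k\le\log d$, so $d^*(k,1)\le d$. Adding empty tracks, we get $H_d>k$.

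By the definition of $H_d$ and Proposition~\ref{prop:dictionary}, there is a family of boxes in $\R^d$ with no orthogonal star transversal, in which any $H_d-1$ boxes are met by one axis-parallel hyperplane. Use this family for every color. Then no pair $(r,k')$ with $k'<H_d$ is valid, whatever the number $r$ of colors. In particular, $h_d,c_d\ge H_d$.
\end{proof}

\begin{remark}
Kaiser and Rabinovich also consider the Helly number $H(d,D)$ obtained when the $d$ tracks are copies of $\R^D$ and the components are convex sets. They prove $H(d,D)\le(\lfloor\log(d+1)\rfloor+1)^D$. Placing each of our tracks on a line in $\R^D$ gives $H(d,D)\ge H_d$. So for every fixed $D$, this number lies between two positive powers of $\log d$ when $d$ is large.
\end{remark}

\subsection{A bounded total number of points}

\begin{proposition}\label{prop:total}
There is an absolute constant $C$ such that, for all integers $k\ge2$, $t\ge1$ and
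\[
 d\ge(kt)^{C2^kk\log k},
\]
we have $\tau_k(d)>td$.
\end{proposition}

\begin{proof}
Define the $t_j$ and $Q_j$ recursively by \eqref{eq:parameters} and Proposition~\ref{prop:intersect}(ii), with $2t$ in place of $t$. Then $2Q_{j+1}=(2Q_j)^2$ and $2Q_0=32\cdot10^4k^6t\le(kt)^{25}$. Hence $Q\le(kt)^{25\cdot2^{k-1}}$. By \eqref{eq:size}, a suitable $C$ ensures $d\ge m_0^n$.

Take $m=\lfloor d^{1/n}\rfloor\ge m_0$. Since $m\ge2n$, we have $m^n\le d<(m+1)^n\le2m^n$. The sets $I(X)$ with $|X|\le2tm^n$ form a $k$-wise intersecting family. By \eqref{eq:avoid}, its transversal number exceeds $2tm^n\ge td$. Finally, add $d-m^n$ empty tracks.
\end{proof}

By Proposition~\ref{prop:dictionary}, these families can also be realized by boxes.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
The upper bound is Proposition~\ref{prop:upper} with $j=\lfloor k/3\rfloor$. For the lower bound, put $\gamma=1/(C2^kk\log k)$ and suppose that $d^\gamma\ge k$. Apply Proposition~\ref{prop:total} with $t=\lfloor d^\gamma/k\rfloor\ge d^\gamma/(2k)$.
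\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
Put $\lambda=\log\log d$. For $j=\lfloor\lambda/\log3\rfloor+2$ we have $3^{j-1}>\log d$, so $d<4^{3^{j-1}}$. Proposition~\ref{prop:upper} gives $\tau_{3j}(d)\le d$, that is, $g_d\le3j$.

For $k=\lfloor\lambda-2\log\lambda\rfloor$ and large $d$,
\[
 C2^kk\log^2k\le\frac{C\log^2\lambda}{\lambda}\,\log d\le\log d.
\]
Proposition~\ref{prop:total} with $t=1$ gives $\tau_k(d)>d$, so $g_d\ge k+1$.
\end{proof}

\section{Open problems}\label{sec:open}

The first question is the exact order of $H_d$, $h_d$ and $c_d$. The two factors of $\log\log d$ in Theorem~\ref{thm:main} have different origins. One arises because each move restricts the walk to a fraction $k^{-\Theta(1)}$ of the children. The other comes from the $\log L$ doubling steps in Proposition~\ref{prop:relay}. If Theorem~\ref{thm:naming} holds with $m=K^{O(1)}$, then the same construction gives $d^*(k,t)\le(kt)^{O(k)}$ and $H_d=\Omega(\log d/\log\log d)$.

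For unrestricted transversals, does $g_d/\log\log d$ converge? By Theorem~\ref{thm:loglog}, a limit would lie between $1$ and $3/\log3\approx1.89$. The exact exponent of $\tau_k(d)$ is open already for $k=3$, where the upper bound is $3/2$.

Finally, our constants are large, and the construction says nothing about small dimensions. In particular, it does not decide whether $c_4$ equals $3$ or $4$, a question from \cite{MO}.

\appendix

\section{Coding and probabilistic details}

\subsection{List recovery}\label{app:recovery}

We prove Lemma~\ref{lem:recovery}. Suppose that there are $M\ge1$ sets $S$ as in the statement. For each of them put
\[
 \Gamma_S=\{(y,f_S(y)):y\in Y,\ f_S(y)\in A_y\},
\]
and let $T=\sum_S|\Gamma_S|\ge M\rho|Y|$. All the $\Gamma_S$ lie in a common set of at most $N|Y|$ pairs. Distinct sets give distinct polynomials of degree at most $D$, so $|\Gamma_S\cap\Gamma_{S'}|\le D$ for $S\ne S'$. By the Cauchy--Schwarz inequality,
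\[
 T^2\le N|Y|\,(T+M^2D)\le N|Y|\,T+\frac{ND}{\rho^2|Y|}\,T^2\le N|Y|\,T+\frac{T^2}2.
\]
Thus $T\le2N|Y|$, and $M\le2N/\rho$.

\subsection{The test sets}\label{app:tests}

We prove Lemma~\ref{lem:tests}. Fix a level $j$. It has at most $|\Sigma|^kW^2\le m^{258k^3}$ labels. Put each element of $[m]$ in each $E_\iota$ independently with probability $1/Q_j$. Write $\mu(E)=|E|/m$ and $\delta=1/(8k^2)$. By Chernoff's bound, each of the inequalities
\[
 \mu(E_\iota)\ge\frac{1-\delta}{Q_j},\qquad
 \mu(E_\iota\cap E_{\iota'})\le\frac{1+\delta}{Q_j^2}\quad(\iota\ne\iota')
\]
fails with probability at most
\[
 \exp\bigl(-\delta^2m/(3Q^2)\bigr)\le\exp(-m/Q^3)\le\exp(-m^{3/4}).
\]
There are at most $m^{516k^3}$ inequalities. This is less than $\exp(m^{3/4})$, because $516k^3\le m^{1/4}$ and $\ln m<m^{1/2}$. So some outcome satisfies all of them. This gives (i), (ii) and
\begin{equation}\label{eq:correlation}
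 \frac{\mu(E_\iota\cap E_{\iota'})}{\mu(E_\iota)\mu(E_{\iota'})}\le\frac{1+\delta}{(1-\delta)^2}\le1+\frac1{2k^2}\qquad(\iota\ne\iota').
\end{equation}

The first assertion of (iii) follows from (i) and the Cauchy--Schwarz inequality. For the second, we may assume that $\|g\|=1$. Put $\psi_\iota=\mathbf 1_{E_\iota}/\mu(E_\iota)-1$, and use the inner product associated with $\|\cdot\|$. Then $\|\psi_\iota\|^2\le2Q$, and \eqref{eq:correlation} gives $\langle\psi_\iota,\psi_{\iota'}\rangle\le1/(2k^2)$ for $\iota\ne\iota'$. The average of $g$ on $[m]$ is at most $1$, so every exceptional label has $\langle g,\psi_\iota\rangle>1/k$. If there are $M$ exceptional labels, summing over them gives
\[
 \frac{M^2}{k^2}\le\Bigl\|\sum\psi_\iota\Bigr\|^2\le2QM+\frac{M^2}{2k^2}.
\]
Hence $M\le4k^2Q$.

\end{document}
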